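\documentclass[12pt,a4paper,twoside,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\thin}{thin}
\DeclareMathOperator{\asph}{asph}
\DeclareMathOperator{\stan}{stan}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[Long-time Ricci flow with hyperbolic pieces]{Long-time analysis of 3 dimensional Ricci flow with hyperbolic pieces: a short proof}
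\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Bamler: if all aspherical pieces in the geometric decomposition of a closed $3$-manifold are hyperbolic, then a Ricci flow with sufficiently precise surgery on it has finitely many surgeries, and its curvature is $O(t^{-1})$.
The geometric structure theory of the collapsed part is replaced by a continuity argument based on the splitting theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}
The purpose of this paper is to simplify the proof of the following result of Bamler \cite{Bam}, whose precise form is Theorem \ref{Thm:main} below.

\begin{quote}
\textit{Suppose that every aspherical piece in the geometric decomposition of a closed $3$-manifold is hyperbolic.
Then, whatever the initial metric, the Ricci flow with surgery is eventually free of surgeries, and its curvature decays at least like $t^{-1}$.}
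\end{quote}

Perelman \cite{PerII, PerIII}, building on work of Hamilton \cite{Ham}, showed that a late time slice of a Ricci flow with surgery consists of an almost hyperbolic thick part and a collapsed thin part, and that the latter is a graph manifold (for the last step see \cite{MTII, KLII}).
This suffices for geometrization, but it gives no curvature bound on the thin part and allows surgeries to go on forever.
Bamler settled both points, first for the manifolds above \cite{Bam} and then, by a much longer argument, for all closed orientable $3$-manifolds \cite{BamAll}.
The curvature bound is a basic ingredient in the study of the asymptotics of the flow; see Lott \cite{LotI, LotII}.
We know of no proofs of it other than those in Bamler's papers.

In the terminology recalled in section \ref{sec:def}, the statement is as follows.

\begin{Theorem}[{\cite[Theorem 1.1]{Bam}}] \label{Thm:main}
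For every surgery model there is a continuous function $\delta : [0,\infty) \to \IR_+$ with the following property.

Let $\MM$ be a Ricci flow with surgery, with normalized initial conditions and $\delta(t)$-precise cutoff.
Suppose that $\MM(0) \approx M_1 \# \ldots \# M_m$, where each $M_j$ is spherical, is diffeomorphic to $S^2 \times S^1$, or can be cut along a (possibly empty) family of disjoint incompressible tori into pieces that carry complete hyperbolic metrics of finite volume.

Then the number of surgeries of $\MM$ is finite, and for some $T, C < \infty$ we have $|{\Rm}| < C t^{-1}$ on $\MM(t)$ whenever $t \geq T$.
\end{Theorem}

Here is an outline of the proof.
The topological hypothesis implies that the thin part consists of tubes $T^2 \times I$ joining almost hyperbolic cusps.
We start in a cusp and move along a tube, keeping track of two properties at a fixed small scale $r = \eta \sqrt{t}$: the universal cover has bounded geometry, and two generators of the fundamental group of the tube are represented by short loops.
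The main point is that these properties improve themselves.
Indeed, by the first one there is a blow-up limit of the universal covers, and it has nonnegative curvature.
By the second one there is a small torus separating the ends of the tube.
So the limit splits as $\Sigma \times \IR$, and the limit of the deck groups $\IZ^2$ acts cocompactly on $\Sigma$.
Since $\IZ^2$ has rank two, $\Sigma$ has to be the Euclidean plane, which improves the first property.
The tube is also crossed by annuli of very small area.
These force the generators to act trivially in the limit, which improves the second property.

Two ideas come from \cite{Bam}: to use Perelman's estimates in the universal cover, and to span the cusps by minimal annuli.
What we dispense with is the machinery that connects them there.
This consists of the decomposition of the thin part according to the type of collapse, with its local fibrations and metric estimates \cite[section 6]{Bam}, the strainer constructions that give volume bounds in the universal cover \cite[section 7]{Bam}, and the analysis of annuli that leave their tube \cite[Lemma 9.1]{Bam}.
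Lemma \ref{Lem:improve} takes the place of this machinery.
In addition, we reach the universal cover through finite covers, so Perelman's proofs need not be repeated for non-compact flows.

No lemma of \cite{Bam} is assumed.
The Ricci flow results that we quote, Propositions \ref{Prop:Per} and \ref{Prop:thickthin}, belong to the proof of geometrization and are also taken as known in \cite{Bam}.
Collapsing theory enters only through the topological fact that the thin part is a graph manifold.
Our other main tools are classical: the splitting theorem, the embedding theorem of Meeks and Yau, and residual finiteness of Haken manifold groups.

Section \ref{sec:def} fixes the terminology.
Sections \ref{sec:Per} and \ref{sec:thickthin} state Perelman's results and draw one consequence from each.
Section \ref{sec:thin} contains the continuity argument, section \ref{sec:annuli} produces the annuli, and section \ref{sec:proof} combines the two.

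\section{Ricci flows with surgery} \label{sec:def}
We use the definitions of \cite[sections 2 and 3]{Bam}, which we summarize here.
All $3$-manifolds are orientable, and $R$ denotes the scalar curvature.

A \emph{Ricci flow with surgery} $\MM$ has time slices $(\MM(t), g(t))$, which evolve by Ricci flow away from a discrete set of surgery times.
At a surgery time $T$, an open subset $U$ of the preceding manifold $M^-$ survives.
The metrics $g(t)$ converge smoothly near $\ov{U}$ as $t \nearrow T$, and $U$ with the limit metric is identified with a subset of $\MM(T)$.
A parabolic neighborhood $P(x,t,r,-\tau) = B(x,t,r) \times [t-\tau,t]$ is \emph{non-singular} if all its points exist throughout this time interval.
The initial conditions are \emph{normalized} if $\MM(0)$ is closed, satisfies $|{\Rm}| < 1$, and its unit balls have more than half the Euclidean volume.

Below, $\varepsilon$-closeness refers to the $C^{[1/\varepsilon]}$-norm.
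An \emph{$\varepsilon$-neck} is a region which after rescaling is $\varepsilon$-close to the round cylinder $S^2 \times (-\varepsilon^{-1}, \varepsilon^{-1})$, and its \emph{centers} are the points of $S^2 \times \{0\}$.
It is \emph{strong} if the rescaled flow is $\varepsilon$-close to the shrinking cylinder during the preceding unit of time.
A \emph{surgery model} $(M_{\stan}, g_{\stan}, D_{\stan})$ consists of a radius $D_{\stan}$ and a complete, rotationally symmetric metric of nonnegative curvature on $\IR^3$ which is asymptotic to the round cylinder with $R = 1$.
The cutoff is \emph{$\delta(t)$-precise} if the following holds for all times $t > 0$ and all surgery times $T$.

\begin{enumerate}[label=(S\arabic*)]
\item We have $R \geq -\frac{3}{2t}$, and at each point there is a $\xi > 0$ with $\sec \geq -\xi$ and $R \geq 2\xi (\log (2 \xi t) - 3)$.
\item $\MM(T) \setminus U$ is a finite union of disjoint $3$-disks.
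These lie in disjoint regions, each of which, after its metric is divided by $\lambda^2$ for some $\lambda \leq \delta(T)$, is $\delta(T)$-close to the $\delta^{-1}(T)$-ball around the tip of $M_{\stan}$.
The disk lies in the part corresponding to the $D_{\stan}$-ball.
\item Every point of $\partial U \subset M^-$ is a center of a strong $\delta(T)$-neck.
\item Every component of $M^- \setminus U$ is $S^2 \times I$, $D^3$, $\IR P^3 \setminus B^3$, $S^2 \times S^1$, $\IR P^3 \# \IR P^3$ or a spherical space form.
\item A component $D^3$ of $M^- \setminus U$ maps to the disk replacing it by maps that are the identity on the boundary and are $(1+o(1))$-Lipschitz as $t \nearrow T$.
\end{enumerate}

We fix the surgery model.
We also fix a continuous function $\delta(t) < 1$ which tends to $0$ and is small enough for the finitely many statements below; this choice depends only on the model.
From now on, \emph{flow} means Ricci flow with surgery, with normalized initial conditions and $\delta(t)$-precise cutoff.
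A bounded interval contains only finitely many surgery times, so Theorem \ref{Thm:main} needs proof only for flows defined on $[0,\infty)$.

\section{Perelman's curvature estimates} \label{sec:Per}
We quote the following from \cite[6.8 and 6.3(c)]{PerII}.
Detailed accounts are given in \cite{KL} and, in the language of precise cutoff, in \cite[Part A, section 3]{BamAll}.

\begin{Proposition} \label{Prop:Per}
For every $A < \infty$ there are $\tau, \ov{r} > 0$ and $K, T < \infty$, independent of the flow, with the following property.
Let $(x,t)$ be a point of a flow with $t \geq T$.
Let $1 \leq r \leq \ov{r} \sqrt{t}$ and assume that $\vol B(x,t,r) \geq A^{-1} r^3$.
\begin{enumerate}[label=(\alph*)]
\item If $\sec \geq -r^{-2}$ on $B(x,t,r)$, then $P(x,t,\frac14 r, -\tau r^2)$ is non-singular and $R \leq K r^{-2}$ on it.
\item If $P(x,t,r,-r^2)$ is non-singular and $|{\Rm}| \leq r^{-2}$ on it, then $R \leq K r^{-2}$ on $B(x,t,Ar)$.
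\end{enumerate}
\end{Proposition}

The assumption $r \geq 1$ ensures that $r$ is much larger than the surgery scale, as required in \cite[6.8]{PerII}.

\begin{Definition}
Let $M$ be a component of a time slice, $\td{M}$ its universal cover and $\td{x} \in \td{M}$ a lift of $x \in M$.
We call $x$ \emph{$r$-regular} if at every point of $B(\td{x}, r)$ we have $|{\sec}| \leq r^{-2}$ and the injectivity radius of $\td{M}$ is at least $r$.
\end{Definition}

Note that all points within distance $r$ of a $2r$-regular point are $r$-regular.

\begin{Lemma} \label{Lem:limit}
Let $M_i$ be components of time-$t_i$ slices of flows and let $x_i \in M_i$ be $r_i$-regular, where $r_i \to \infty$ and $r_i^2 / t_i \to 0$.
Then a subsequence of $(\td{M}_i, r_i^{-2} g(t_i), \td{x}_i)$ converges smoothly to a complete manifold with $\sec \geq 0$.
\end{Lemma}

\begin{proof}
We first observe that a $d$-sheeted cover of a time-$t$ slice of a flow, $d < \infty$, is again a time-$t$ slice of a flow.
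To construct that flow, go backwards in time and pull back the metrics.
At a surgery time, restrict the cover to $\ov{U}$.
It is trivial over the spheres of $\partial U$, so attaching $d$ copies of $M^- \setminus U$ extends it to a cover of $M^-$.
Properties (S1)--(S5) persist, because necks and the regions in (S2) are simply connected and the discarded pieces have merely been copied.
A finite cover of a normalized manifold is normalized.

The group $\pi_1(M_i)$ is residually finite (by \cite{Hem} and geometrization; we will only need the case in which $M_i$ is Haken).
So $B(\td{x}_i, i r_i)$ embeds in a finite cover $M'_i$ of $M_i$.
Covering the other components trivially, we see that $M'_i$ is a component of a time-$t_i$ slice of a flow.
It suffices to prove the assertion for $(M'_i, r_i^{-2} g(t_i), x'_i)$, where $x'_i$ is the image of $\td{x}_i$.

Rescale parabolically so that $r_i = 1$.
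Since $r_i^2/t_i \to 0$, property (S1) shows that an upper bound on $R$ gives a bound on $|{\Rm}|$ as well as $\sec \geq -o(1)$.
Regularity gives $\vol B(x'_i, 1) \geq 1$.
By Proposition \ref{Prop:Per}(a), the curvature is bounded on a parabolic neighborhood of $x'_i$ of definite size.
By (b), applied at a fixed smaller radius, it is bounded by some $C(A)$ on $B(x'_i, A)$, for every $A$ and large $i$.
Volume comparison then allows us to apply (a) at a definite scale around every point at bounded distance from $x'_i$, and Shi's estimates bound all derivatives of the curvature there.
So a smooth complete limit exists, and it has $\sec \geq 0$.
\end{proof}

\section{The thick-thin decomposition} \label{sec:thickthin}
The next proposition collects the standard description of late time slices.
For (a) and (b) see \cite{PerIII}, \cite{CM} and \cite[chapter 18]{MTI}.
For (c) and (d) see \cite[7.3, 7.4]{PerII}, \cite[sections 90--92]{KL} and \cite[Theorem 0.2]{MTII}.

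\begin{Proposition} \label{Prop:thickthin}
Let $\MM$ be a flow on $[0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item For large $t$, every component of $\MM(t)$ is irreducible.
Thus it is aspherical or has finite fundamental group.
\item A component with finite fundamental group disappears in finite time, along with all components that arise from it.
\item There is a complete manifold $H$ of finite volume and curvature $-\frac14$, possibly disconnected or empty, and for large $t$ a smooth family of embeddings $\Psi_t : H_t \to \MM(t)$ of domains $H_t$ exhausting $H$, whose images are unaffected by surgery.
On compact subsets of $H$, the metrics $t^{-1} \Psi_t^* g(t)$ converge smoothly to that of $H$, and $\sqrt{t}\, |\partial_t \Psi_t| \to 0$ uniformly.
\item Fix disjoint horospherical cusp neighborhoods in $H$, and let $H^s$ be the compact manifold obtained by cutting them off at depth $s \geq 0$.
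For fixed $s$ and large $t$, the tori $\Psi_t(\partial H^s)$ are incompressible in $\MM(t)$, and the closure of $\MM(t) \setminus \Psi_t(H^s)$ is a graph manifold.
\end{enumerate}
\end{Proposition}

Let $\MM_{\asph}(t)$ be the union of the aspherical components of $\MM(t)$, and let $\MM^s_{\thin}(t)$ be the closure of $\MM_{\asph}(t) \setminus \Psi_t(H^s)$.
By a \emph{tube} we mean a $\pi_1$-injective submanifold $N \approx T^2 \times I$ of a time slice.

\begin{Lemma} \label{Lem:tubes}
Under the hypothesis of Theorem \ref{Thm:main}, for fixed $s$ and large $t$, every component of $\MM^s_{\thin}(t)$ is a tube.
These tubes match the cusps of $H$ in pairs and identify the fundamental groups of matched cusps.
The matching and the identifications depend neither on $s$ nor on the (large) time $t$.
\end{Lemma}

\begin{proof}
Let $M$ be a component of $\MM_{\asph}(t)$.
By (S4) and uniqueness of the prime decomposition, $M$ is one of the summands $M_j$ with hyperbolic pieces.
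So $M$ is neither Seifert nor a torus bundle, and its characteristic submanifold is a product neighborhood of the decomposing tori.
A component $N \subset M$ of $\MM^s_{\thin}(t)$ is an irreducible graph manifold with incompressible boundary, so it can be cut along incompressible tori into Seifert pieces.
Each piece can be homotoped into the characteristic submanifold \cite{JS, Joh}.
It therefore has abelian fundamental group and is a copy of $T^2 \times I$.
Hence $N \approx T^2 \times I$.

Changing $s$ adds or removes collars, and between surgery times $N$ moves by an isotopy.
At a surgery time, each sphere of $\partial U \cap N$ bounds a ball in $N$.
The complement of these balls in $N$ is connected and contains $\partial N$, so it lies in $U$.
Thus the new tube arises from the old one by replacing balls with balls.
None of these operations affects the matching or the identifications.
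\end{proof}

\section{Analysis of the thin part} \label{sec:thin}
In this section the time is fixed.
Let $N$ be a tube with boundary tori $\partial_\pm N$ and let $c \in \pi_1(N) \cong \IZ^2$.
We write $\ell_c(x)$ for the length of a shortest loop in $N$ which is based at $x$ and represents $c$.
The function $\ell_c$ is $2$-Lipschitz for the path metric of $N$.
A \emph{$c$-annulus} is a smoothly embedded annulus in $N$ which has one boundary circle on each of $\partial_\pm N$ and whose core represents $\pm c$.

\begin{Lemma} \label{Lem:improve}
There is an $\eta \in (0, \frac1{10})$ with the following property.
Let $N$ be a tube in a time-$t$ slice of a flow, where $t \geq \eta^{-4}$, and set $r = \eta \sqrt{t}$.
Let $a, b$ be a basis of $\pi_1(N)$, and assume that $N$ contains an $a$-annulus and a $b$-annulus, each of area at most $\eta r^2$.
If $x \in N$ satisfies $\dist(x, \partial N) \geq \sqrt{t}$ and
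\begin{equation} \label{eq:weak}
x \text{ is $r$-regular}, \qquad \ell_a(x), \ell_b(x) \leq \tfrac14 r,
\end{equation}
then
\begin{equation} \label{eq:strong}
x \text{ is $2r$-regular}, \qquad \ell_a(x), \ell_b(x) \leq \tfrac18 r.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that there are counterexamples $N_i, a_i, b_i, x_i$ for a sequence $\eta_i \to 0$.
Then $r_i \geq \eta_i^{-1}$ and $r_i^2/t_i = \eta_i^2$, so Lemma \ref{Lem:limit} applies.
Rescale so that $r_i = 1$.
Now $\dist(x_i, \partial N_i) \to \infty$, and the annuli have area at most $\eta_i$.

By $\pi_1$-injectivity, the universal cover $\td{N}_i$ embeds in that of the ambient component.
So, along a subsequence, $(\td{N}_i, \td{x}_i)$ converges smoothly to a complete orientable manifold $(X, x)$ with $\sec \geq 0$.
We may assume that the deck groups $\Gamma_i = \langle a_i, b_i \rangle \cong \IZ^2$ converge to a closed abelian subgroup $G \subset \Isom(X)$, see \cite[section 3]{FY}.
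This means that every element of $G$ is a limit of elements $h_i \in \Gamma_i$, and that any elements $h_i \in \Gamma_i$ with $\dist(\td{x}_i, h_i \td{x}_i)$ bounded subconverge to an element of $G$.

\medskip
\emph{Step 1. Every path in $N_i$ from $\partial_- N_i$ to $\partial_+ N_i$ meets $B(x_i, 1)$.}

Represent $a_i$ and $b_i$ by loops at $x_i$ of length at most $\frac14$.
Their commutator lifts to a closed loop in $B(\td{x}_i, 1)$, and this ball is contractible by regularity.
So the two loops extend to a map $T^2 \to B(x_i, 1) \subset N_i$.
As a map to $N_i$ it is an isomorphism on $\pi_1$, hence a homotopy equivalence.
Its intersection number with the path is therefore $\pm 1$.

\medskip
\emph{Step 2. We have $X = \Sigma \times \IR$, where $G$ acts trivially on $\IR$ and cocompactly on the surface $\Sigma$.}

On $N_i$, with its path metric, consider the $1$-Lipschitz function
\[ u_i = \dist(\,\cdot\,, \partial_- N_i) - \dist(x_i, \partial_- N_i). \]
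Let $\gamma_i$ be a shortest path from $\partial_- N_i$ to $\partial_+ N_i$, parameterized by arclength so that $u_i(\gamma_i(s)) = s$.
By Step 1, $\gamma_i(0) \in B(x_i, 2)$.
Lift $u_i$ and $\gamma_i$ to $\td{N}_i$, with $\gamma_i(0)$ lifted to $B(\td{x}_i,2)$, and pass to a limit.
We obtain a $G$-invariant $1$-Lipschitz function $u$ on $X$ with $u(x) = 0$, and a unit speed geodesic $\gamma : \IR \to X$ with $u(\gamma(s)) = s$.
So $\gamma$ is a line.
By the splitting theorem \cite{CG}, $X = \Sigma \times \IR$ with $\gamma(s) = (y_0, s)$.
Letting $s' \to \pm\infty$ in
\[ |u(y,s) - s'|^2 \leq \dist(y,y_0)^2 + |s - s'|^2 \]
shows that $u(y,s) = s$.
Hence $G$ acts trivially on the factor $\IR$.
We identify $\Sigma$ with $\Sigma \times \{0\}$, which contains $x$.

Given $y \in \Sigma$, join $\gamma(-2)$ to $\gamma(2)$ by a path $\beta$ that runs first in $\Sigma \times \{-2\}$, then along $\{y\} \times [-2,2]$, and then in $\Sigma \times \{2\}$.
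Approximate $\beta$ by paths in $\td{N}_i$, and substitute their projections for $\gamma_i|_{[-2,2]}$.
The resulting paths meet $B(x_i,1)$ by Step 1, and $|u_i| < 1$ on this ball.
In the limit, some point of $\{y\} \times [-1,1]$ is within distance $1$ of the orbit $Gx$.
So $\dist(y, Gx) \leq 1$.

\medskip
\emph{Step 3. $\Sigma$ is the Euclidean plane.}

If $\Sigma$ is non-compact, then it contains a line, by cocompactness.
In this case it splits and, being orientable, is a flat plane or a flat cylinder.
So if the claim fails, there are $p \in G$ and $D < \infty$ such that every point of $\Sigma$ is within distance $D$ of $\langle p \rangle x$.
Indeed, take $p = 1$ if $\Sigma$ is compact, and take an element inducing a nontrivial translation of the axis if $\Sigma$ is a cylinder.
Choose $p_i \in \Gamma_i$ converging to $p$, and consider the finite sets
\[ S_i = \{ h \in \Gamma_i \; : \; \dist(\td{x}_i, h \td{x}_i) \leq D+1 \}. \]

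For large $i$, every $h \in \Gamma_i$ with $\dist(\td{x}_i, h \td{x}_i) \leq D+2$ lies in $\langle p_i \rangle S_i$.
Otherwise, a subsequence of exceptions $h_i$ would converge to some $h \in G$.
As $hx \in \Sigma$, we have $\dist(x, p^k h x) \leq D$ for some $k$.
But then $p_i^k h_i \in S_i$ for large $i$, a contradiction.

In particular, $a_i^{\pm 1} S_i$ and $b_i^{\pm 1} S_i$ are contained in $\langle p_i \rangle S_i$.
Since $\Gamma_i$ is abelian, the nonempty set $\langle p_i \rangle S_i$ is invariant under the generators, and hence equals $\Gamma_i$.
So $\IZ^2$ has a cyclic subgroup of finite index, which is absurd.

\medskip
\emph{Step 4. We have $\ell_{a_i}(x_i), \ell_{b_i}(x_i) \to 0$.}

Let $F_i$ be the given $a_i$-annulus.
Choose a smooth function $\varphi : N_i \to [0,1]$ with $|\nabla \varphi| \leq 1$ which equals $1$ on $B(x_i,1)$ and vanishes outside $B(x_i,3)$.
By the coarea formula, $\varphi|_{F_i}$ has a regular value in $(0,1)$ whose level set has length at most $2\eta_i$.
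By Step 1, this level set separates the two boundary circles of $F_i$, so one of its components is a core circle.
Thus $a_i$ is represented by a loop in $B(x_i,3)$ of length at most $2 \eta_i$.

It follows that any subsequential limit $a \in G$ of the $a_i$ fixes a point of $X$, and hence a point of $\Sigma = \IR^2$.
Its fixed point set in $\Sigma$ is an affine subspace, and is $G$-invariant because $G$ is abelian.
By cocompactness it is all of $\Sigma$.
So $a = 1$, and $\ell_{a_i}(x_i) = \dist(\td{x}_i, a_i \td{x}_i) \to 0$.
The same argument applies to $b_i$.

\medskip
By Step 3, the manifolds $\td{N}_i$ converge smoothly to Euclidean $\IR^3$, so $x_i$ is $2$-regular for large $i$.
Together with Step 4 this gives (\ref{eq:strong}), contrary to the choice of $x_i$.
\end{proof}

\begin{Proposition} \label{Prop:tube}
Let $N, t, r, a, b$ be as in Lemma \ref{Lem:improve}, including the assumption on the annuli.
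If (\ref{eq:strong}) holds at all points of $N$ within distance $\sqrt{t}$ of $\partial N$, then it holds on all of $N$.
In particular, $|{\sec}| \leq \eta^{-2} t^{-1}$ on $N$.
\end{Proposition}

\begin{proof}
By the hypothesis and Lemma \ref{Lem:improve}, (\ref{eq:weak}) implies (\ref{eq:strong}) at every point of $N$.
If (\ref{eq:strong}) holds at $x$, then (\ref{eq:weak}) holds on the $\frac1{16} r$-ball around $x$ in $N$.
So the set on which (\ref{eq:strong}) holds contains its own $\frac1{16} r$-neighborhood.
This set is nonempty, and $N$ is connected.
\end{proof}

\section{Evolution of areas of minimal annuli} \label{sec:annuli}
Assume the hypothesis of Theorem \ref{Thm:main}.
Fix $s$ and a matched pair of cusps, and let $N(t) \subset \MM^s_{\thin}(t)$ be the tube between them.
Fix a primitive element $c$ of their common fundamental group.
Represent it by simple closed geodesics $\sigma_\pm$ of the two corresponding flat tori in $\partial H^s$, and let $l$ be the sum of their lengths.

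Horoballs are strictly convex, and $N(t)$ lies on the cusp side of $\Psi_t(\partial H^s)$.
So for large $t$ the boundary of $N(t)$ is strictly convex, and $R < 0$ along it.
We use the following theorem of Meeks and Yau (\cite[Theorems 1 and 5]{MYI}; for regularity at the boundary see \cite{HH} and \cite[Theorem 2]{MYII}).
\emph{Let $N$ be a compact orientable Riemannian $3$-manifold with strictly convex boundary.
If two disjoint smooth simple closed curves in $\partial N$ are homotopic and non-contractible in $N$, then they bound a smooth, properly embedded annulus which has least area among all Lipschitz maps of an annulus into $N$ that span them.}

Let $F(t) \subset N(t)$ be such an annulus for the curves $\Psi_t(\sigma_\pm)$.
It is a $c$-annulus, and we denote its area by $A(t)$.
The following lemma keeps it away from the surgeries.
It adapts an argument known for compressing disks; compare \cite[section 91]{KL} and \cite{CZ}.

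\begin{Lemma} \label{Lem:neck}
There is a universal $\varepsilon > 0$ such that $F(t)$ contains no center of an $\varepsilon$-neck.
\end{Lemma}

\begin{proof}
Suppose that $q \in F = F(t)$ is such a center, and rescale the neck to unit size.
Since $R > 0$ on the neck, it lies in the interior of $N(t)$.
Choose a portion $Z = S^2 \times [-L,L]$ of it with $L \geq \frac12 \varepsilon^{-1}$ and $\partial Z$ transverse to $F$.
Let $F_0$ be the component of $F \cap Z$ containing $q$.
It joins $q$ to $\partial Z$.
The monotonicity formula, applied in a chain of disjoint unit balls centered on $F_0$, gives $\area F_0 \geq c_0 L$ for a universal $c_0 > 0$.

The circles of $\partial F_0$ are contractible in $Z$, and $F$ is $\pi_1$-injective in $N(t)$.
So each of them bounds a disk in $F$.
The complement of these disks in $F$ is connected, contains $\partial F$ and misses $\partial F_0$, hence it misses $F_0$.
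Therefore $F_0$ lies in one of the disks, say $\Delta$.
The embedded circle $\partial \Delta$ also bounds a disk in $\partial Z$, which we may substitute for $\Delta$.
By minimality,
\[ c_0 L \leq \area \Delta \leq \area \partial Z. \]
The right-hand side is universally bounded, so this is impossible for small $\varepsilon$.
\end{proof}

The next computation is Hamilton's \cite{Ham} in the case of disks, and was applied to annuli in \cite[section 8]{Bam}.

\begin{Lemma} \label{Lem:area}
We have $\limsup_{t \to \infty} t^{-1} A(t) \leq 16\, l$.
\end{Lemma}

\begin{proof}
The curves $\sigma_\pm$ have geodesic curvature $\frac12$ in $H$.
By Proposition \ref{Prop:thickthin}(c), for large $t$ the curves $\Psi_t(\sigma_\pm)$ have total length at most $2 l \sqrt{t}$, and their curvature vector $k$ and velocity $v$ satisfy $|k|, |v| \leq t^{-1/2}$.

Between surgery times, extend the motion of $\Psi_t(\partial H^s)$ to an ambient isotopy supported near these tori.
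This turns $N(t)$ into a fixed manifold with fixed boundary curves and a smoothly varying metric, so $A$ is continuous there.
Moving $F = F(t)$ by the isotopy gives competitors at later times.
Since $F$ is minimal, the motion contributes only a boundary term to the first variation.
So the upper right derivative of $A$ satisfies
\[ \frac{dA}{dt^+} \leq - \int_F \tr_F \Ric + \int_{\partial F} |v|
 = - \int_F \Big( \frac{R}{2} + \sec(TF) \Big) + \int_{\partial F} |v|. \]
By the Gauss equation, $\sec(TF)$ is at least the intrinsic curvature of $F$.
As $\chi(F) = 0$, Gauss--Bonnet gives $-\int_F \sec(TF) \leq \int_{\partial F} |k|$.
With (S1) we obtain
\[ \frac{dA}{dt^+} \leq \frac{3}{4t} A + 4 l. \]
Hence $t^{-3/4} A(t) - 16\, l\, t^{1/4}$ is non-increasing between surgery times.

Let $T$ be a large surgery time.
By (S3) and the smallness of $\delta$, for $t < T$ close to $T$ every point of $\partial U$ is a center of an $\varepsilon$-neck in $\MM(t)$.
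So $F(t)$ misses $\partial U$, by Lemma \ref{Lem:neck}.
Since its boundary lies in $U$, it is contained in $U$, where $g(t) \to g(T)$ uniformly.
Moving $F(t)$ by the isotopy up to time $T$ gives a competitor in $N(T)$ of area $(1+o(1)) A(t)$.
Therefore $A(T) \leq \liminf_{t \nearrow T} A(t)$.

So $t^{-3/4} A(t) - 16\, l\, t^{1/4}$ is non-increasing for all large $t$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}} \label{sec:proof}
\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $\eta$ be the constant of Lemma \ref{Lem:improve}, and write $r = \eta \sqrt{t}$.
For each pair of cusps matched by Lemma \ref{Lem:tubes}, choose a basis $a, b$ of their common fundamental group.
Fix $s \geq 2$ so large that, on all horospherical tori of depth at least $s$, the closed geodesics representing these classes are shorter than $\eta^3/100$.

We check the hypotheses of Proposition \ref{Prop:tube} for each tube $N \subset \MM^s_{\thin}(t)$ and large $t$.
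By Lemma \ref{Lem:area}, $N$ contains an $a$-annulus and a $b$-annulus of area less than $\eta^3 t = \eta r^2$.
A point $x \in N$ within distance $\sqrt{t}$ of $\partial N$ is the image under $\Psi_t$ of a point whose depth lies in $[s, s+2]$.
So $\ell_a(x), \ell_b(x) \leq \frac18 r$.
Since the cusps are incompressible, the $\sqrt{t}$-ball around a lift of $x$ to the universal cover converges after rescaling to a unit ball in the hyperbolic space of curvature $-\frac14$.
The convergence is smooth and uniform in $x$.
As $\eta < \frac1{10}$, the point $x$ is $2r$-regular for large $t$.

Proposition \ref{Prop:tube} now bounds the curvature on $\MM^s_{\thin}(t)$, and Proposition \ref{Prop:thickthin}(c) bounds it on $\Psi_t(H^s)$.
So there is a $C < \infty$ such that
\begin{equation} \label{eq:bound}
|{\Rm}| < C t^{-1} \quad \text{on } \MM_{\asph}(t) \text{ for all large } t.
\end{equation}

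Let $T$ be a large surgery time and $M$ an aspherical component of $M^-$.
By (S4), $M$ is not discarded entirely.
If $M$ contained a sphere of $\partial U$, then by (S2) the adjacent part of $U \cap M$ would contain an almost cylindrical region with $R \geq \frac12 \lambda^{-2} \geq \frac12$ at time $T$.
This contradicts (\ref{eq:bound}) as $t \nearrow T$.
Hence $M \subset U$.

So from some time on, the aspherical components evolve without surgery, and in particular no new components split off from them.
By Proposition \ref{Prop:thickthin}(a) and (b), the finitely many other components present at that time disappear in finite time.
Afterwards there are no surgeries, and (\ref{eq:bound}) holds on all of $\MM(t)$.
Since the surgery times are discrete, the total number of surgeries is finite.
\end{proof}

\end{document}
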